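\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\G{\Gamma}
\newcommand\Ra{\mathbb R}
\newcommand\Za{\mathbb Z}
\newcommand\Ea{\mathbb E}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{step}{Step}

\begin{document}

\title[Quasi-isometries of Sol]{Quasi-isometries and rigidity of Sol: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of the theorem of
Eskin, Fisher and Whyte that a finitely generated group
quasi-isometric to $\Sol$ is virtually a lattice in $\Sol$. It
includes their classification of the self quasi-isometries of
$\Sol$, with uniform constants.

The proof rests on two counting estimates. One shows that a
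quasi-isometry changes height at speed at most one along a typical
vertical geodesic. The other shows that it has no speed to spare,
so the image of the geodesic cannot turn around.
\end{abstract}

\maketitle

\section{Introduction and statement of the rigidity result}
\label{section:rigidity}

A finite generating set makes a group $\G$ into a metric space by
way of word length. The space depends on the generating set, but
only up to maps of the following kind.

\begin{defn}
Let $K\ge1$ and $C\ge0$. A map $\phi$ between metric spaces is a
{\em $(K,C)$-quasi-isometry} if its image is $C$-dense and
$$K^{-1}d(p,q)-C\le d(\phi(p),\phi(q))\le Kd(p,q)+C
\qquad\text{for all }p,q.$$
\end{defn}

A basic problem in Gromov's program \cite{Gr} is to recognize the
lattices of a Lie group from their quasi-isometry type. This can
only be done {\em virtually}, that is, up to finite index subgroups
and finite kernels. The first solvable case of exponential growth is
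$\Sol$, which is $\Ra^3$ with the product and left invariant metric
\begin{gather*}
(x,y,z)(x',y',z')=(x+e^zx',\,y+e^{-z}y',\,z+z'),\\
ds^2=e^{-2z}dx^2+e^{2z}dy^2+dz^2.
\end{gather*}
It contains cocompact lattices of the form $\Za\ltimes\Za^2$. The
following was conjectured by Farb and Mosher \cite{FM2}. Eskin,
Fisher and Whyte announced it in \cite{EFW0} and proved it in
\cite{EFW1,EFW2}.

\begin{theorem}
\label{theorem:sol}
A finitely generated group $\G$ quasi-isometric to $\Sol$ is
virtually a lattice in $\Sol$. More precisely, a subgroup of index
at most $8$ in $\G$ maps with finite kernel onto a cocompact lattice.
\end{theorem}

Our purpose is to give a short proof of this theorem.

\smallskip
\noindent{\bf Remarks:}
\begin{enumerate}
\item The original method, coarse differentiation, was carried to
other spaces by Peng \cite{Pe} and Ferragut \cite{Fe}.

\item A recent preprint of OpenAI \cite{OAI} proves that virtual
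polycyclicity is a quasi-isometry invariant, through a height theorem
for a large class of solvable groups that includes $\Sol$. It builds
on the ergodic and cohomological methods of \cite{Sh,CT}. The works
closest to ours are \cite{EFW1,EFW2,OAI}. In
\S\ref{subsection:remarks} we say what is taken from them and what is
replaced.

\item Apart from elementary geometry and the Milnor--\v{S}varc lemma,
we quote one fact: a finitely generated group quasi-isometric to a
finitely generated amenable group is amenable \cite[Chapter 18]{DK}.
It is needed only in \S\ref{subsection:deduction}.

\item The results of \cite{EFW0} on other solvable groups and on
Diestel--Leader graphs are not treated here.
\end{enumerate}

\section{Quasi-isometries respect height}
\label{section:qis}

The {\em height} on $\Sol$ is $h(x,y,z)=z$, and the {\em flip} is the
isometry $\sigma(x,y,z)=(y,x,-z)$. We deduce
Theorem~\ref{theorem:sol} from a description of all quasi-isometries
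of $\Sol$, which is also due to Eskin, Fisher and Whyte.

\begin{theorem}
\label{theorem:qisol}
Given $K$ and $C$, there is a $\Lambda$ with the following property.
If $\phi$ is a $(K,C)$-quasi-isometry of $\Sol$, then $\phi$ or
$\sigma\phi$ is within distance $\Lambda$ of a map
\begin{equation}
\label{eq:standard}
(x,y,z)\mapsto(f(x),g(y),z+c),
\end{equation}
where $e^{-c}f$ and $e^{c}g$ are $\Lambda$-bilipschitz homeomorphisms
of $\Ra$.
\end{theorem}

\noindent{\bf Remark:} In particular $\phi$ is uniformly close to a
map which permutes the level sets of $h$. So the theorem contains
both \cite[Theorem 2.1]{EFW0} and the remark that follows it there.
Our metric agrees with the one used there up to rescaling.

\section{Geometry of $\Sol$}
\label{section:solgeom}

We write $A\lesssim A'$ for $A\le O(A')$, and $A\asymp A'$ if also
$A'\lesssim A$. The identity of $\Sol$ is $o=(0,0,0)$, and the volume
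element is $dx\,dy\,dz$. A {\em vertical geodesic} is a line parallel
to the $z$-axis.

For $p=(x,y,z)$ and $p'=(x',y',z')$ put
\begin{align*}
h^+(p,p')&=\max(z,z',\log|x-x'|),\\
h^-(p,p')&=\min(z,z',-\log|y-y'|),
\end{align*}
and $\rho=h^+-h^-$. Left translations and the flip preserve $\rho$.
It measures the range of heights needed to travel from $p$ to $p'$.

\begin{lemma}[Paths]
\label{lemma:paths}
We have $d(p,p')\le2\rho(p,p')+2$. If $p$ and $p'$ are joined by a
path of length at most $L$, $L\ge1$, with heights in $[z_0,z_1]$, then
$$h^+(p,p')\le z_1+\log L,\qquad h^-(p,p')\ge z_0-\log L.$$
\end{lemma}

\begin{proof}
Start at the higher point, go up to height $h^+$ and correct $x$, go
down to height $h^-$ and correct $y$, then go up to the other point.
This gives the first claim. For the second, $|dx|\le e^{z_1}ds$ and
$|dy|\le e^{-z_0}ds$ along the path.
\end{proof}

For $n\ge1$, a {\em box of size $n$} is a left translate of
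$$B(n)=[0,e^n]\times[0,1]\times[0,n].$$
Equivalently, it is a set $I\times J\times[z,z+n]$ where $I$ and $J$
are intervals of lengths $e^{z+n}$ and $e^{-z}$. The flip takes boxes
to boxes and exchanges tops with bottoms. We will often use the
following observation: {\em at or above the top of a box, changing
$x$ within $I$ moves a point by at most $1$, and at or below the
bottom the same holds for changing $y$ within $J$.}

Let $N(A)$ be the number of unit balls needed to cover a set $A$.
Since $\Sol$ is homogeneous, $N(A)$ is comparable to the volume of
the unit neighborhood of $A$. It grows by at most a bounded factor on
passing to a bounded neighborhood, or to the image or preimage under
a quasi-isometry. Each horizontal slice of $B(n)$ is a flat rectangle
of area $e^n$ with sides at least $1$, so $N(B(n))\lesssim ne^n$.

The {\em shadow} $\Sh(A)$ is the projection of $A$ to the $xy$-plane.
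We regard it as the set of vertical geodesics which meet $A$, and
measure it by $dx\,dy$.

\begin{lemma}[Counting]
\label{lemma:counting}
\mbox{}
\begin{itemize}
\item[{\rm(a)}] For $w\in\Sol$ and $t\ge1$ we have
$N(\{p:\rho(w,p)\le t\})\lesssim t^2e^t$.
\item[{\rm(b)}] The vertical geodesics passing within $R$ of both $p$
and $p'$ have measure $O_R(e^{-|h(p)-h(p')|})$. Here $p=p'$ is
allowed.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $w=o$. If $\rho(o,p)\le t$, then $k=\lceil h^+(o,p)\rceil$
lies in $[0,t+1]$, and $p$ lies in
$$[-e^k,e^k]\times[-e^{t+1-k},e^{t+1-k}]\times[k-t-1,k].$$
For each $k$ this is a union of four boxes of size $t+1$.

(b) The shadow of an $R$-ball centered at height $z$ lies in a
rectangle with sides $O_R(e^z)$ and $O_R(e^{-z})$. Intersect two such
rectangles.
\end{proof}

Finally we recall why quasi-isometries can be taken to be Lipschitz.

\begin{lemma}[Smoothing]
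\label{lemma:smoothing}
A $(K,C)$-quasi-isometry $\phi$ of $\Sol$ is at bounded distance from
a smooth Lipschitz map, with bounds depending only on $K$ and $C$.
\end{lemma}

\begin{proof}
After a bounded change, $\phi$ is constant on the cells of a countable
Borel partition. Let $\kappa$ be a smooth probability density
supported in the unit ball about $o$, and set
$\tilde\phi(p)=\int\kappa(p^{-1}w)\phi(w)\,dw$, averaging in $\Ra^3$.
Left translations are affine and preserve volume, so this operation
commutes with composition by left translations on either side. It is
therefore enough to bound $\tilde\phi$ and its derivative at $o$ when
$\phi(o)=o$, and this is immediate.
\end{proof}

\section{Proofs}
\label{section:proofs}

The two counting estimates are proved in \S\ref{subsection:box}. In
\S\ref{subsection:averaging} they are combined to show that in every
large box, most vertical geodesics have nearly monotone images of unit
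speed. Theorem~\ref{theorem:qisol} follows in three steps in
\S\ref{subsection:proof}. We compare the argument with earlier ones in
\S\ref{subsection:remarks}, and prove Theorem~\ref{theorem:sol} in
\S\ref{subsection:deduction}.

\smallskip
\noindent{\bf Setup and Notation.}
\begin{itemize}
\item We fix a quasi-isometry $\phi=(X,Y,u)$ of $\Sol$, so that
$u=h\circ\phi$, and a quasi-inverse $\psi$. After smoothing and
enlarging $K$ and $C$, both are smooth $K$-Lipschitz
$(K,C)$-quasi-isometries, and $\phi\psi$ and $\psi\phi$ are within $C$
of the identity.

\item All implied constants, and all rates in $o(\cdot)$, depend only
on $K$ and $C$. Composing $\phi$ with isometries does not change $K$
or $C$. So a statement proved for $B(n)$ holds for every box of size
$n$, and the flip gives a version with top and bottom exchanged.

\item A {\em random geodesic} of a box $I\times J\times[z,z+n]$ is the
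vertical geodesic over a uniform point $(x,y)$ of $I\times J$. Along it
we write
$$U(t)=u(x,y,t),\qquad S_r(t)=U(t+r)-2U(t)+U(t-r),$$
for all $t\in\Ra$. Expectation is denoted by $\Ea$, and {\em typically}
means with probability $1-o(1)$ as the size of the box grows.
\end{itemize}

\subsection{Behavior of a single box}
\label{subsection:box}

The first estimate says that the top of a box has too many points to
be reached within a small range of heights.

\begin{lemma}[Lower bound]
\label{lemma:lower}
Fix $w\in\Sol$. Let $p=(x,y,n)$ with $x$ fixed and $y$ uniform in
$[0,1]$, or let $p=(x,y,0)$ with $y$ fixed and $x$ uniform in
$[0,e^n]$. Then $\rho(w,\phi(p))\ge n-3\log n$ with probability
$1-O(1/n)$.
\end{lemma}

\begin{proof}
We may assume $n$ is large. By Lemma~\ref{lemma:counting}(a), the set
of $p\in\Sol$ for which the inequality fails is covered by $O(e^n/n)$
unit balls. The random point lies in any given unit ball with
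probability $O(e^{-n})$.
\end{proof}

The second estimate is the heart of the proof. Many vertical geodesics
of the target cross the image of a box. If the images of the top and
bottom were too far apart in height, too few geodesics could join them.

\begin{lemma}[Upper bound]
\label{lemma:upper}
Let $B$ be a box of size $r$. Let $a$ and $b$ be the averages of $u$
over its top and bottom, and put
$$\Delta=1+\Ea_{\rm top}|u-a|+\Ea_{\rm bottom}|u-b|.$$
Then $|a-b|\le r+O(\Delta)$.
\end{lemma}

\begin{proof}
Take $B=B(r)$. Since $|a-b|\le Kr$, we may assume $r$ is large.

{\em The boundary.} Let $\delta=\min(|u-a|,|u-b|)$. On the two faces
where $y$ is constant, the area element is $e^{-z}dx\,dz$, and
$$\delta(x,y,z)\le K(z+1)+\int_0^1|u(x,y',0)-b|\,dy'.$$
So these faces have area $O(e^r)$, and the integral of $\delta$ over
them is $O(e^r\Delta)$. The same bounds hold for the faces where $x$ is
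constant, by symmetry, and they are clear for the top and bottom. Let
$\Sigma$ be a maximal $1$-separated subset of $\partial B$. The open
balls of radius $1/2$ about its points are disjoint, and each meets
$\partial B$ in area $\gtrsim1$. As $\delta$ is $K$-Lipschitz,
\begin{equation}
\label{eq:boundary}
\#\Sigma\lesssim e^r,\qquad\sum_{p\in\Sigma}\delta(p)\lesssim e^r\Delta.
\end{equation}

{\em Geodesics crossing the image.} Let $B'$ be the product of the
middle thirds of the three intervals defining $B$. A path of length
$r/4$ starting in $B'$ has heights in $[r/12,11r/12]$, so it changes
$x$ by at most $re^{11r/12}$ and $y$ by at most $re^{-r/12}$. Hence
$d(B',\partial B)\ge r/4$. Let $A$ be the open unit neighborhood of
$\phi(B')$. Then $\vol A\gtrsim N(B')\gtrsim\vol B'=re^r/27$. By
Lemma~\ref{lemma:paths}, $A$ has diameter $O(r)$, so its heights lie in
an interval of length $O(r)$. Therefore
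\begin{equation}
\label{eq:shadow}
|\Sh(A)|\gtrsim e^r.
\end{equation}

Let $\ell$ be the vertical geodesic through a point $w\in A$. Then
$\psi(w)$ lies in $B$, at distance at least $r/5$ from $\partial B$.
Each of the two rays of $\ell$ from $w$ has unbounded image under
$\psi$. So each contains a point of $\psi^{-1}(\partial B)$, and this
point is at least $r/(5K)$ from $w$. It follows that there are
$p_1,p_2\in\Sigma$ such that $\ell$ passes within $R=K+C$ of both
$\phi(p_1)$ and $\phi(p_2)$, and
$$|u(p_1)-u(p_2)|\gtrsim r.$$

{\em Choosing one geodesic.} Given $T\ge1$, discard the vertical
geodesics which pass within $R$ of
\begin{itemize}
\item a point $\phi(p)$ with $p\in\Sigma$ and $\delta(p)>T\Delta$, or
\item two points $\phi(p),\phi(p')$ with $p,p'\in\Sigma$ and
$|u(p)-u(p')|>r+T$.
\end{itemize}
By (\ref{eq:boundary}) and Lemma~\ref{lemma:counting}(b), the first
kind have measure $O(e^r/T)$, and the second have measure
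$O(e^{2r}e^{-r-T})$. By (\ref{eq:shadow}), we can choose $T=O(1)$ so
that some $\ell\in\Sh(A)$ survives. Its points $p_1,p_2$ satisfy
$$\delta(p_1),\,\delta(p_2)\le T\Delta,\qquad
r\lesssim|u(p_1)-u(p_2)|\le r+T.$$
If one of $u(p_1),u(p_2)$ is within $T\Delta$ of $a$ and the other is
within $T\Delta$ of $b$, then $|a-b|\le r+T+2T\Delta$. Otherwise both
are within $T\Delta$ of the same number. Then $r\lesssim\Delta$, and so
$|a-b|\le Kr\lesssim\Delta$.
\end{proof}

The error $\Delta$ is controlled by second differences along vertical
geodesics.

\begin{lemma}[Speed at most one]
\label{lemma:speed}
For a random geodesic of a box with heights $[z,z+r]$,
$$\Ea|U(z+r)-U(z)|\le r+O\bigl(1+\Ea|S_r(z)|+\Ea|S_r(z+r)|\bigr).$$
\end{lemma}

\begin{proof}
Take the box to be $B(r)$, and write $U(0)=S_r(r)+2U(r)-U(2r)$.
Replacing $x$ by an independent copy $x'$ changes $U(r)$ and $U(2r)$ by
at most $K$. Hence
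$$\Ea|u(x,y,0)-u(x',y,0)|\le2\Ea|S_r(r)|+3K.$$
Replacing $y$ by an independent copy changes $u(x',y,0)$ by at most
$K$, so $\Ea_{\rm bottom}|u-b|\le2\Ea|S_r(r)|+4K$. Symmetrically,
$\Ea_{\rm top}|u-a|\le2\Ea|S_r(0)|+4K$. Now use
$\Ea|U(r)-U(0)|\le|a-b|+\Delta$ and Lemma~\ref{lemma:upper}.
\end{proof}

\subsection{Averaging}
\label{subsection:averaging}

Write $\osc U$ for the maximum minus the minimum of $U$ on $[0,n]$.

\begin{lemma}[No turning around]
\label{lemma:monotone}
A random geodesic of $B(n)$ typically satisfies
$$|U(n)-U(0)|=n+o(n)\qquad\text{and}\qquad\osc U=n+o(n).$$
In particular, on $[0,n]$ the function $U$ typically stays within
$o(n)$ of the interval between $U(0)$ and $U(n)$.
\end{lemma}

\begin{proof}
{\em Choosing a scale.} Put $D_r(z)=(U(z+r)-U(z))/r$, so that
$|D_r|\le K$, and put $W_r=\Ea\int_0^nD_r^2$. The numbers $D_r(z)$ and
$D_r(z-r)$ have difference $S_r(z)/r$ and average $D_{2r}(z-r)$. By the
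parallelogram law,
$$\Ea\int_0^n(S_r/r)^2=4(W_r-W_{2r})+O(r).$$
Sum over the powers $r$ of $2$ in $[n^{1/4},n^{1/2}]$. The total is
$O(n)$, so some term is $O(n/\log n)$. Fix this $r$. By
Cauchy--Schwarz,
\begin{equation}
\label{eq:scale}
\Ea\int_0^n|S_r|/r=o(n).
\end{equation}

{\em The total variation is at most $n+o(n)$ on average.} For
$r\le z\le n-2r$, all but a fraction $2e^{-r}$ of the part of $B(n)$
with heights in $[z,z+r]$ can be tiled by boxes of size $r$. Averaging
Lemma~\ref{lemma:speed} over the tiles gives
$$\Ea|D_r(z)|\le1+\frac1r\,O\bigl(1+\Ea|S_r(z)|+\Ea|S_r(z+r)|\bigr).$$
Integrate in $z$, using $|D_r|\le K$ for the remaining heights. By
(\ref{eq:scale}), the quantity $V=\int_0^n|D_r|$ satisfies
$\Ea V\le n+o(n)$. Note that $V$ is the total variation on $[0,n]$ of
$\bar U(z)=\frac1r\int_z^{z+r}U$, and that $|\bar U-U|\le Kr=o(n)$.

{\em The oscillation is typically at least $n-o(n)$.} Consider the path
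from $(x,0,0)$ across to $(x,y,0)$ and up to $(x,y,n)$. Applied to its
image, Lemma~\ref{lemma:paths} gives
$$\osc U\ge\rho\bigl(\phi(x,0,0),\phi(x,y,n)\bigr)-O(\log n).$$
Conditioning on $x$ and using Lemma~\ref{lemma:lower}, we find that
typically $V\ge\osc\bar U\ge n-o(n)$.

Since $V\ge0$, this gives $\Ea\max(n-V,0)=o(n)$. Together with the
bound on $\Ea V$, it gives $\Ea|V-n|=o(n)$. So typically both $V$ and
$\osc\bar U$ equal $n+o(n)$. A closed loop in $\Ra$ has length at least
twice its diameter, so
$$2\osc\bar U-V\le|\bar U(n)-\bar U(0)|\le V.$$
The lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{theorem:qisol}}
\label{subsection:proof}

We first determine the sign in Lemma~\ref{lemma:monotone}, then pass
from typical geodesics to all geodesics, and finally make the error
bounded.

\begin{step}
\label{step:sign}
After replacing $\phi$ by $\sigma\phi$ if necessary, in every box with
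heights $[z,z+n]$ we typically have $U(z+n)-U(z)=n+o(n)$. Moreover, if
$y,y'$ are independent and uniform in $[0,1]$, then $p=(0,y,n)$ and
$p'=(0,y',n)$ typically satisfy
\begin{equation}
\label{eq:separation}
u(p')=u(p)+o(n),\qquad\log|Y(p)-Y(p')|=n-u(p)+o(n).
\end{equation}
\end{step}

\begin{proof}
Choose also $x,x'$ independently and uniformly in $[0,e^n]$, and let
$q=(x,0,0)$ and $q'=(x',0,0)$. The four geodesics of $B(n)$ over
$\{x,x'\}\times\{y,y'\}$ form a quadrilateral: up to horizontal moves
of length at most $1$, they join each of $q,q'$ to each of $p,p'$.
Typically all four sides satisfy Lemma~\ref{lemma:monotone}, and by
Lemma~\ref{lemma:lower}
\begin{equation}
\label{eq:corners}
\rho(\phi(p),\phi(p'))\ge n-o(n),\qquad
\rho(\phi(q),\phi(q'))\ge n-o(n).
\end{equation}

We claim that $U(n)-U(0)$ then has the same sign on all four sides.
Suppose the signs differ at $q$. Up to errors $o(n)$, we have, say,
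$u(p)=u(q)+n$ and $u(p')=u(q)-n$. Since $u(q')$ is at distance $n$ from
both, $u(q')=u(q)$. So $\phi(q)$ and $\phi(q')$ are joined by two paths
of length $O(n)$, one staying above height $u(q)-o(n)$ and the other
staying below $u(q)+o(n)$. Lemma~\ref{lemma:paths} gives
$\rho(\phi(q),\phi(q'))=o(n)$, contrary to (\ref{eq:corners}). The same
argument applies at the other corners, which proves the claim.

Opposite sides are independent, so one of the two signs has probability
$1-o(1)$. Thus for every box of size $n$, the average of $u$ over the
top minus its average over the bottom is $\pm n+o(n)$. This difference
depends continuously on the box, and the boxes of size at least $n_0$
form a connected family. For large $n_0$ the sign is therefore the same
for all of them. Composing with $\sigma$ if necessary, we make it
positive.

Now typically $u(p)$ and $u(p')$ both equal $u(q)+n+o(n)$. Applied to
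the image of the path from $p$ to $p'$ through $q$,
Lemma~\ref{lemma:paths} gives
$$h^+(\phi(p),\phi(p'))\le u(p)+o(n),\qquad
h^-(\phi(p),\phi(p'))\ge u(p)-n-o(n).$$
By (\ref{eq:corners}), both are equalities up to $o(n)$. In particular
$h^-(\phi(p),\phi(p'))$ is less than $u(p)$ and $u(p')$, so it equals
$-\log|Y(p)-Y(p')|$.
\end{proof}

From now on the sign is positive. It remains so if we precompose $\phi$
with a left translation or conjugate it by $\sigma$.

\begin{step}
\label{step:all}
For all $(x,y,z)$ we have $u(x,y,z+n)-u(x,y,z)=n+o(n)$.
\end{step}

\begin{proof}
With $y,y'$ as above, let $p_t=(0,y,t)$ and $p'_t=(0,y',t)$. Let
$\lambda=1+1/(2K)$ and $1\le t\le s\le\lambda t$. The image of the
vertical segment from $p_t$ to $p_s$ has length at most $t/2$, so
$$|Y(p_s)-Y(p_t)|\le te^{t/2-u(p_t)},$$
and likewise for $p'$. By (\ref{eq:separation}) with $n=t$, both
changes are typically negligible compared to
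$|Y(p_t)-Y(p'_t)|=e^{t-u(p_t)+o(t)}$. Comparing with
(\ref{eq:separation}) for $n=s$, we find that typically
$$u(p_s)-s=u(p_t)-t+o(t).$$
The two sides always differ by $O(t)$, so $m(t)=\Ea u(p_t)-t$ satisfies
$m(s)-m(t)=o(t)$. Summing along the progression
$n,n/\lambda,n/\lambda^2,\dots$, until it reaches $[1,\lambda)$, gives
$m(n)=u(0,0,0)+o(n)$. Precomposing $\phi$ with left translation by
$(x,0,0)$, we obtain, for {\em every} $x$,
$$\int_0^1u(x,y,n)\,dy=u(x,0,0)+n+o(n).$$

Let $a$ and $b$ be the averages of $u$ over the top and bottom of
$B(n)$. For $x\in[0,e^n]$ the integral above is within $K$ of $a$. So
$u=a-n+o(n)$ at every point of the bottom, and in particular
$b=a-n+o(n)$. Symmetrically, $u=b+n+o(n)=a+o(n)$ at every point of the
top. This proves the claim at $o$, and hence at every point.
\end{proof}

\begin{step}
\label{step:bounded}
The map $\phi$ is within $O(1)$ of a map {\rm(\ref{eq:standard})} for
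which $e^{-c}f$ and $e^cg$ are $O(1)$-bilipschitz.
\end{step}

\begin{proof}
By Step~\ref{step:all}, for all $(x,y,z)$ and $t\ge0$,
\begin{equation}
\label{eq:progress}
u(x,y,z+t)-u(x,y,z)\ge t/2-O(1).
\end{equation}
Since $|\partial_zX|\le Ke^u$ and $|\partial_zY|\le Ke^{-u}$, the
limits $f=\lim_{z\to-\infty}X$ and $g=\lim_{z\to+\infty}Y$ exist, and
$|X-f|\lesssim e^u$, $|Y-g|\lesssim e^{-u}$. As
$|\partial_yX|\le Ke^{z+u}$ tends to $0$ when $z\to-\infty$, the
function $f$ depends only on $x$. Likewise $g$ depends only on $y$.
Thus
\begin{equation}
\label{eq:product}
d\bigl(\phi(x,y,z),\,(f(x),g(y),u(x,y,z))\bigr)=O(1).
\end{equation}
In particular, $\phi$ takes the vertical geodesic over $(x,y)$ to
within Hausdorff distance $O(1)$ of the one over $(f(x),g(y))$.

A plane on which $y$ is constant is an isometrically embedded
hyperbolic plane. So the distance from $(x,y,z)$ to the vertical
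geodesic over $(x',y)$ is $\operatorname{arcsinh}(e^{-z}|x-x'|)$. The
distance between their images is
$\operatorname{arcsinh}(e^{-u(x,y,z)}|f(x)-f(x')|)+O(1)$. As $\phi$ is a
quasi-isometry, for a large enough constant $M=O(1)$ we get
\begin{equation}
\label{eq:stretch}
\begin{aligned}
|f(x+Me^z)-f(x)|&\asymp e^{u(x,y,z)},\\
|g(y+Me^{-z})-g(y)|&\asymp e^{-u(x,y,z)},
\end{aligned}
\end{equation}
the second line by symmetry. Up to $O(1)$, the first line shows that
$u$ does not depend on $y$, and the second that it does not depend on
$x$. So $u(x,y,z)=v(z)+O(1)$, where $v(z)=u(0,0,z)$.

Cut an interval of length $kMe^z$ into $k$ equal pieces. By
(\ref{eq:stretch}) and the triangle inequality,
$v(z+\log k)\le v(z)+\log k+O(1)$ for all integers $k\ge1$. Since $v$
is Lipschitz and satisfies (\ref{eq:progress}), it follows that
$$|u(p)-u(p')|\le|h(p)-h(p')|+O(1)\qquad\text{for all }p,p'.$$
This conclusion is unaffected by the flip, so it holds equally for
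$\psi$, which gives the reverse inequality. With (\ref{eq:progress}) we
conclude that $u(x,y,z)=z+c+O(1)$, where $c=v(0)$. Now
(\ref{eq:stretch}) says that $e^{-c}f$ and $e^cg$ are
$O(1)$-bilipschitz, hence homeomorphisms of $\Ra$, and
(\ref{eq:product}) finishes the proof.
\end{proof}

This proves Theorem~\ref{theorem:qisol}.

\subsection{Remarks on earlier proofs}
\label{subsection:remarks}

Several ingredients come from \cite{EFW0,EFW1,EFW2}: boxes, the
functions $h^\pm$, the choice of a scale by pigeonhole, the
quadrilateral argument, and the passage from typical points to
sublinear and then bounded error. Measuring families of vertical
geodesics by their shadows is the idea of the trapping lemma of
\cite{EFW2}. In those papers $\phi$ is first approximated by a product
map on most of each of most small boxes. The main work, to which
\cite{EFW2} is devoted, is to align the orientations of these partially
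defined maps. Here no map is constructed on a small box. All we keep
from the small scale is the inequality of Lemma~\ref{lemma:speed},
which does not see orientation and can simply be averaged.

The endpoint count of Lemma~\ref{lemma:lower} is the $\Sol$ case of the
volume comparison in \cite{OAI}. The idea that this count prevents
folding, once the slope is known exactly, is also from there. That
paper finds the slope using invariant measures on a space of
quasi-isometries, the cohomology vanishing theorem of \cite{CT}, and a
measured coupling to treat the inverse map. It then studies limiting
height profiles and compares them on neighboring sheets. For $\Sol$,
Lemma~\ref{lemma:upper} removes the need for the measures, cohomology
and coupling, and Step~\ref{step:all} reaches every geodesic directly
from (\ref{eq:separation}). These two arguments are what we believe to
be new.

The proof of Lemma~\ref{lemma:speed} is a finite form of Hopf's
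ergodicity argument, and (\ref{eq:scale}) is the usual dyadic square
function estimate. The deduction below follows the outline of Farb and
Mosher \cite{FM1,FM2}. In place of their version of Hinkkanen's theorem
\cite{H}, we average with an invariant mean. The use of amenability for
such conjugations appears in work of Dymarz and Xie \cite{DX}.

\subsection{Deduction of the rigidity result}
\label{subsection:deduction}

\begin{proof}[Proof of Theorem~\ref{theorem:sol}]
Let $\theta:\G\to\Sol$ be a quasi-isometry with quasi-inverse
$\bar\theta$. Constants may now depend on these two maps. For
$\gamma\in\G$, the maps $\phi_\gamma(p)=\theta(\gamma\bar\theta(p))$ are
quasi-isometries with uniform constants, and $\phi_{\gamma\eta}$ is
within $O(1)$ of $\phi_\gamma\phi_\eta$. By
Theorem~\ref{theorem:qisol}, $\phi_\gamma$ is within $O(1)$ of a map
(\ref{eq:standard}) with data $f_\gamma,g_\gamma,c_\gamma$, possibly
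followed by the flip.

Maps of this shape are closed under composition. If two of them are at
finite distance, then both involve the flip or neither does, and
letting $z\to\mp\infty$ shows that they have the same $f$ and $g$.
Hence the elements $\gamma$ with no flip and with $f_\gamma,g_\gamma$
increasing form a subgroup $\G_0$ of index at most $8$, on which
$$f_{\gamma\eta}=f_\gamma\circ f_\eta,\qquad
g_{\gamma\eta}=g_\gamma\circ g_\eta,\qquad
c_{\gamma\eta}=c_\gamma+c_\eta+O(1).$$

The group $\G_0$ is quasi-isometric to a lattice $\Za\ltimes\Za^2$, so
it is amenable. Let $\mu$ be a right invariant mean on $\G_0$, applied
below to bounded functions of $\gamma$. Then
$\chi(\eta)=\mu(c_{\gamma\eta}-c_\gamma)$ is a homomorphism
$\G_0\to\Ra$, and $\chi(\eta)=c_\eta+O(1)$. So
$$\eta\cdot(x,y,z)=(f_\eta(x),g_\eta(y),z+\chi(\eta))$$
is an action of $\G_0$ in which $\eta$ acts within $O(1)$ of
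$\phi_\eta$. Define
\begin{align*}
F(x)&=\mu\bigl(e^{-\chi(\gamma)}(f_\gamma(x)-f_\gamma(0))\bigr),\\
G(y)&=\mu\bigl(e^{\chi(\gamma)}(g_\gamma(y)-g_\gamma(0))\bigr).
\end{align*}
The maps being averaged are increasing and uniformly bilipschitz, and
they fix $0$. So the same is true of $F$ and $G$, and
$\Phi(x,y,z)=(F(x),G(y),z)$ is a bilipschitz homeomorphism of $\Sol$.
Right invariance of $\mu$ gives
\begin{align*}
F(f_\eta(x))&=F(f_\eta(0))+e^{\chi(\eta)}F(x),\\
G(g_\eta(y))&=G(g_\eta(0))+e^{-\chi(\eta)}G(y).
\end{align*}
That is, $\Phi$ conjugates the action of $\eta$ to left multiplication
by $\pi(\eta)=\Phi(\eta\cdot o)$. Thus $\pi:\G_0\to\Sol$ is a
homomorphism. It is at bounded distance from $\Phi\circ\theta$ on
$\G_0$, so it is a quasi-isometry. Its kernel is therefore finite, and
its image is discrete and cocompact.
\end{proof}

\end{document}
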